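# Sums of a triangular number, a square and a pentagonal number, and other conjectures of Sun on universal sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-W. Sun listed 473 candidate universal sums of three quadratic polynomials with nonnegative arguments and proved 56 of them universal. One more was settled in 2026. We settle 36 further candidates. An elementary argument gives 20 of them, including the statement that every natural number is a sum of two triangular numbers and a pentagonal number. The other 16 use the recent zero-free half-plane for Dirichlet $L$-functions. They include the statement that every natural number is a sum of a triangular number, a square and a pentagonal number. They also include the ten tuples needed to turn Sun's main theorem into a complete classification.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$, $T_x=x(x+1)/2$ and $\psi_{a,b}(x)=x(ax+b)/2$, where $a>0$, $b>-a$ and $a\equiv b \pmod 2$. A tuple $(a,b,c,d,e,f)$ is *universal* if every $n\in\mathbb N$ equals $\psi_{a,b}(x)+\psi_{c,d}(y)+\psi_{e,f}(z)$ for some $x,y,z\in\mathbb N$.

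### Previous results

Sun [S2] showed that, apart from the previously classified sums of multiples of squares and triangular numbers, every universal tuple is among 473 candidates.

* In 66 candidates, $a\mid b$, $c\mid d$ and $e\mid f$. Sun proved 56 of these universal [S2, Theorem 1.1]. The other ten form his Conjecture 1.2.
* The remaining 407 form his Conjecture 1.5. Cao, Guo, Qiu, Feng and Gao [CGQFG] proved one of them, $(5,1,3,1,1,1)$, with a computer-verified covering argument.

Earlier, Sun [S1] conjectured that 95 sums $ap_i+bp_j+cp_k$ of ordinary polygonal numbers, with $\max\{i,j,k\}\ge5$, are universal. Many are known to be universal when negative arguments are allowed [S1, JOS]. To my knowledge, none had been proved with arguments in $\mathbb N$; the sum in [CGQFG] is not among the 95. The case $p_3+p_4+p_5$ is OEIS A240088.

### New results

Throughout, $\varepsilon\in\{1,-1\}$ and $P_\varepsilon(z)=z(3z+\varepsilon)/2$. Thus $P_{-1}=p_5$.

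**Theorem 1.** *Every $n\in\mathbb N$ equals $T_x+T_y+P_\varepsilon(z)$ with $x,y,z\in\mathbb N$. For $n\ge5$ we may require $z\ge1$. For $n\ge1200$ we may require both $z\ge1$ and $x\ge8$. Consequently the following 20 tuples are universal:*

* *$(3,-1,1,k,1,1)$ for $k=1,3,\dots,17$, and $(3,1,1,k,1,1)$ for $k=1,3,5,7$;*
* *$(3,5,1,1,1,1)$, $(3,5,1,3,1,1)$ and $(3,7,1,1,1,1)$;*
* *$(3,b,2,2,2,0)$ for $b=-1,1,5,7$.*

**Theorem 2.** *Let $\delta\in\{0,1\}$. Every $n\in\mathbb N$ equals $x(x+\delta)+T_y+P_\varepsilon(z)$ with $x,y,z\in\mathbb N$. More precisely, the six tuples $(3,b,2,2\delta,1,1)$ with $b\in\{-1,1,5\}$ are universal.*

**Theorem 3.** *All ten tuples of [S2, Conjecture 1.2] are universal:*
$$\begin{gathered}(4,0,2,0,1,3),\ (4,0,2,0,1,5),\ (4,0,2,6,1,1),\ (4,0,2,6,2,0),\ (4,4,2,0,1,3),\\ (4,8,2,0,1,1),\ (4,8,2,0,1,3),\ (4,12,2,0,1,1),\ (6,0,2,0,1,3),\ (6,6,2,0,1,3).\end{gathered}$$

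With [S2, Theorems 1.1 and 1.4(i)], Theorem 3 completes the classification of universal tuples with $a\mid b$, $c\mid d$ and $e\mid f$. Theorems 1 and 2 prove 26 cases of Conjecture 1.5, leaving 380 open. They include four of the 95 polygonal sums:
$$p_3+p_3+p_5,\qquad 2p_3+p_4+p_5,\qquad p_3+p_4+p_5,\qquad p_3+2p_3+p_5 .$$

### What the proofs rely on

Besides classical theory, there are two external inputs.

**A zero-free interval.** By [OA, Theorem 1.1], no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$; see [ZF] for subsequent work. Theorems 2 and 3 use only this special case:

> **(Z)** If $\chi$ is the character of an imaginary quadratic field, then $L(s,\chi)\ne0$ for real $s\in(7/8,1)$.

The source [OA] is a recent preprint, which I quote without reproving. Theorem 1 does not use it. With Siegel's theorem in place of (Z), the proofs of Theorems 2 and 3 still apply to all sufficiently large $n$.

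**Sun's computations for small $n$.** Sun obtained his candidates by testing all $n\le10^5$ [S2, proof of Theorem 1.4]. He verified the 407 tuples for all $n\le10^6$ [S2, Appendix]. We use this for $n<1200$ in the list of tuples in Theorem 1, for $n\le10^6$ in Theorem 2, and for $n\le10^5$ in Theorem 3. No new computer search is needed.

The use of a rational isometry of infinite order in Section 2 follows an idea used by Oh [Oh], and in [JOS, CGQFG], for congruence conditions. Here it is applied to a sign condition. Section 3 makes a classical argument of Hecke explicit. Section 4 is an explicit variant of Linnik's ergodic method (see [EMV]).

## 2. Proof of Theorem 1

Each $n\le4$ is a sum of two triangular numbers. Let $n\ge5$ and $N=24n+7$. Let $Y$ be the finite set of triples of odd integers $(w,x,y)$ with
$$w^2+3x^2+3y^2=N,\qquad w\equiv\varepsilon\pmod 3,\qquad w\equiv x\equiv y\pmod 4 .$$
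An element of $Y$ with $w>1$ has $w=6z+\varepsilon$ with $z\ge1$, and it gives
$$n=T_{(|x|-1)/2}+T_{(|y|-1)/2}+P_\varepsilon(z).$$

**$Y$ contains a primitive vector.** The form $w^2+3x^2+3y^2$ represents $N$ primitively over every $\mathbb Z_p$. For $p=2,3$, use $\sqrt{N/7}\,(1,1,1)$. For $p\ge5$, the form splits off a hyperbolic plane. The form is alone in its genus [JP], so it represents $N$ primitively over $\mathbb Z$ [Ca, Ch. 9].

Reducing modulo 8 shows that either $w,x,y$ are all odd or, after possibly swapping $x$ and $y$, we have $(w,x)=(2u,2v)$ with $u+v$ and $y$ odd. In the second case replace $(w,x)$ by $(u+3v,u-v)$. This gives a primitive solution in odd integers. Since $3\nmid w$, a choice of signs puts it in $Y$.

**A move on $Y$.** The set $Y$ is stable under the swap $\pi(w,x,y)=(w,y,x)$. The reflection
$$\sigma(w,x,y)=(w',x',y),\qquad w'=\frac{3x-w}2,\quad x'=\frac{w+x}2,$$
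preserves the form. For $(w,x,y)\in Y$, the integers $w',x'$ are odd, $w'\equiv w\pmod3$, and $w'-x'=x-w\equiv0\pmod4$. Hence
$$(w',x',\pm y)\in Y\quad\text{for one choice of sign.}\tag{1}$$

**Some element has $w>1$.** Suppose that $w\le1$ throughout $Y$. By (1), $3x=w+2w'\le3$. Thus $x\le1$, and by symmetry $y\le1$, throughout $Y$.

Suppose that some element has $|y|=1$. Applying (1) to its swap gives $(3y-w)/2\le1$, so $w\ge-5$. The same argument applied to $(w',x',\pm y)$ gives $w'\ge-5$. Then $x=(w+2w')/3\ge-5$, and $N\le25+75+3=103$. This contradicts $n\ge5$.

So $y<0$ throughout $Y$, and the sign in (1) is always $+$. Therefore the linear map
$$\pi\sigma(w,x,y)=\Big(\frac{3x-w}2,\ y,\ \frac{w+x}2\Big)$$
permutes $Y$. It is a rotation for our positive definite form, with axis spanned by $(1,1,1)$. Its trace $-1/2$ is not an algebraic integer, so it has infinite order and all its periodic points lie on the axis. The primitive vector in $Y$ must then be $\pm(1,1,1)$, so $N=7$, a contradiction.

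**The remaining assertions.** Let $n\ge1200$ and take $(w,x,y)\in Y$ with $w>1$. We are done unless $|x|,|y|\le15$. In that case $w\ge166$, so $w'\le-60$ and $x'\ge75$. Apply (1) to $(w',\pm y,x')\in Y$. The resulting element has first coordinate at least $(60-45)/2>1$ and last coordinate $\pm x'$, as required.

Finally, use the identities
$$\psi_{1,2j+1}(x)=T_{x+j}-T_j,\qquad \psi_{3,\varepsilon+6}(z)=P_\varepsilon(z+1)-P_\varepsilon(1),\tag{2}$$
together with Euler's equality of sets $\{T_x+T_y\}=\{x^2+2T_y\}$ [S2, (1.1)]. They show that the 20 tuples represent every $n\ge1200$. Sun's verification covers smaller $n$. ∎

## 3. An explicit bound for class numbers

For $D>0$ with $D\equiv0,3\pmod4$, let $Q$ run over the $\mathrm{SL}_2(\mathbb Z)$-classes of positive binary forms of discriminant $-D$, primitive or not. Put
$$H(D)=\sum_Q\frac{2}{|\mathrm{Aut}\,Q|},\qquad r(m)=\sum_Q\frac{\#\{u\in\mathbb Z^2:Q(u)=m\}}{|\mathrm{Aut}\,Q|}.$$
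Thus $H$ is the Hurwitz class number. By Gauss's theorem, the number of representations of $N$ as a sum of three squares is
$$r_3(N)=12H(4N)\quad(N\equiv1,2 \bmod 4),\qquad r_3(N)=24H(N)\quad(N\equiv3\bmod 8).\tag{3}$$

Write $-D=D_0f^2$, where $D_0$ is a fundamental discriminant with character $\chi$. Let $\nu(a)=\#\{b\bmod 2a:b^2\equiv-D\pmod{4a}\}$. By [Za, Proposition 3],
$$Z(s):=\sum_{m\ge1}\frac{r(m)}{m^s}=\zeta(2s)\sum_{a\ge1}\frac{\nu(a)}{a^s}=\zeta(s)L(s,\chi)\sum_{d\mid f}\frac{\mu(d)\chi(d)}{d^s}\sigma_{1-2s}(f/d).\tag{4}$$
In particular, $r$ is multiplicative, and:

* $r(j^2)\ge1$ for all $j$;
* $r(2j^2)\ge1$ if $4\mid D$;
* $r(3)\ge1$ if $3\mid D$;
* $r(3^b)=b+1$ if $D\equiv2\pmod3$.

**Lemma 4.** *Statement (Z) implies*
$$H(D)\ge0.0477\,D^{7/16}\sum_{1\le m\le\sqrt D/(10\pi)}r(m)\,m^{-7/8}.$$

*Proof.* Put $\beta=7/8$ and $\kappa=\sqrt D/(2\pi)$. At $s=\beta$, the last sum in (4) is the product over $p^k\,\|\,f$ of the positive numbers
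$$\sigma_{1-2\beta}(p^k)-\chi(p)p^{-\beta}\sigma_{1-2\beta}(p^{k-1}).$$
We have $\zeta(\beta)<0$. Since $L(1,\chi)>0$, (Z) gives $L(\beta,\chi)\ge0$. Hence $Z(\beta)\le0$.

By Poisson summation, $\Theta(t)=H(D)/2+\sum_{m\ge1} r(m)e^{-mt/\kappa}$ satisfies $\Theta(1/t)=t\,\Theta(t)$. The usual splitting of its Mellin transform at $t=1$ gives
$$\kappa^\beta\Gamma(\beta)Z(\beta)=-\frac{H(D)}{2\beta(1-\beta)}+\sum_{m\ge1}r(m)\,g(m/\kappa),$$
where
$$g(x)=\int_1^\infty(t^{\beta-1}+t^{-\beta})e^{-xt}\,dt>0.$$
Extending the integral to $(0,\infty)$ and bounding the added part gives
$$g(x)\ge\Gamma(7/8)x^{-7/8}+\Gamma(1/8)x^{-1/8}-\tfrac{64}7 .$$
Since $\Gamma(1/8)\,5^{1/8}>9.2>64/7$, we get $g(x)\ge\Gamma(7/8)x^{-7/8}$ for $x\le1/5$. The lemma follows because $\frac7{32}\Gamma(7/8)(2\pi)^{-7/8}=0.04773\ldots$ ∎

**Corollary 5.**

1. *If $N>1.2\cdot10^7$ and $N\equiv2\pmod3$, then $H(4N)>0.469\,N^{7/16}$.*
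2. *If $N>8\cdot10^5$, then $H(8N)>3.9\,N^{1/4}$ and $H(12N)>4.6\,N^{1/4}$. If also $N\equiv1\pmod 8$, then $H(3N)>1.7\,N^{1/4}$.*

*Proof.* For part 1, keep the terms $m=2^a3^b\le220$, for which $r(m)\ge b+1$. The contributions of $b=0,1,2,3,4$ exceed $2.181$, $1.657$, $0.918$, $0.448$ and $0.165$ respectively. These total $5.369$, and $0.0477\cdot4^{7/16}\cdot5.369>0.469$.

For part 2, note that $N^{7/16}>12.78\,N^{1/4}$. For $D=8N$ and $D=12N$, keep the $m\le72$ of the form $j^2$ or $2j^2$; for these, $\sum m^{-7/8}>2.58$. For $D=3N$, keep $m=1,3,4,9$; for these, $\sum m^{-7/8}>1.82$. ∎

## 4. Proof of Theorem 2

Let $n>10^6$. We show that
$$n=j(j+\delta)+T_k+\frac{w^2-1}{24}\quad\text{with } j,k\in\mathbb N,\ w>0,\ w\equiv\varepsilon\pmod6.\tag{5}$$
Writing $w=6z+\varepsilon$, we have $z\ge0$, and $z\ge1$ if $\varepsilon=-1$. So (5), (2) and Sun's verification give all six tuples.

**Suppose that (5) has no solution.** We encode $H(4N)$ lattice points on a sphere by words, and show that too few words are available.

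### 4.1. Lattice points and their itineraries

Let $N=12n+2+3\delta$, and let $X$ be the set of $(x,y,z)\in\mathbb Z^3$ with
$$x^2+y^2+z^2=N,\qquad x\equiv z\not\equiv y\pmod 2,\qquad y-x\equiv z-y\equiv\varepsilon\pmod3 .$$
In any representation of $N$ by three squares, exactly one coordinate differs in parity from the other two. Exactly one coordinate is divisible by 3, and the condition modulo 3 then fixes the signs of the other two. By (3),
$$|X|=r_3(N)/12=H(4N).\tag{6}$$

For $(x,y,z)\in X$, the number $t=(x+y+z)/3$ is an integer with $t\equiv\delta\pmod2$, and $t-z$ is odd. Moreover
$$24n+4+6\delta=2N=6t^2+3(t-z)^2+(y-x)^2 .$$
If $y>x$, this solves (5) with $w=y-x$. Interchanging $x$ and $z$ in the identity, $z>y$ would also solve (5). Therefore
$$x>y>z\qquad\text{for all }(x,y,z)\in X.\tag{7}$$

Say that $v\in X$ has *type* $s\in\{1,2,3\}$ if its $s$-th coordinate is divisible by 3. The type determines $v$ modulo 3. Let $\tau_s$ be the linear map that negates the $s$-th coordinate, and put $\tau v=\tau_sv$ when $v$ has type $s$. Also put
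$$\rho(v)=v-\tfrac23(x+y+z)(1,1,1),\qquad \iota(x,y,z)=(-z,-y,-x).$$
Each of $\tau,\rho,\iota$ is an involution of $X$. The map $\tau$ preserves types. The map $\iota$ commutes with $\tau$ and $\rho$, and exchanges types 1 and 3.

Let $F=\rho\tau$, a permutation of $X$. On points of type $s$ it agrees with the rotation $F_s=\rho\tau_s$. The *itinerary* of $v$ is the sequence of types of the points $v_i=F^iv$, $i\in\mathbb Z$. Since $\rho v_0=\tau v_{-1}$,
$$\rho v_0\text{ has the same type as }v_{-1}.\tag{8}$$

Applying (7) to both $v$ and $\tau v$ gives
$$\begin{array}{ll}\text{type 1:}& y+z<x+y<0,\\ \text{type 2:}& y+z<0<x+y,\\ \text{type 3:}& 0<y+z<x+y.\end{array}\tag{9}$$

### 4.2. Restrictions on itineraries

Write M ("middle") for type 2, and E ("end") for types 1 and 3. A *complete run* is a finite block of one of these two letters, with the other letter on both sides. Put
$$\mathcal M=\{1,3,6\}\cup\{11,12,13,\dots\},\qquad\mathcal E=\{2,5,8\}\cup\{11,12,13,\dots\}.$$

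We need a standard observation on return times of a rotation, familiar from the three-gap theorem. Here $\{\alpha\}$ denotes the fractional part.

**Lemma 6.** *Let $\alpha$ be irrational, $k\ge2$, $m\in\mathbb Z$, and let $I$ be an open interval of length at most 1. Suppose that $\xi\in I$, that $\xi+k\alpha\in I+m$, and that $\xi+j\alpha\notin I+\mathbb Z$ for $0<j<k$. Then either $\{k\alpha\}$ is the least of $\{\alpha\},\dots,\{k\alpha\}$ and $m=\lfloor k\alpha\rfloor$, or it is the greatest and $m=\lceil k\alpha\rceil$. In particular, $\alpha$ and $k$ determine $m$.*

*Proof.* We have $0<|k\alpha-m|<1$. If $k\alpha-m>0$, then $k\alpha-m=\{k\alpha\}$, and $\{j\alpha\}<\{k\alpha\}$ would give $\xi+\{j\alpha\}\in I$. The other case is symmetric. ∎

**Lemma 7.** *In every itinerary:*

1. *Consecutive letters E alternate between types 1 and 3.*
2. *A complete M-run has length in $\mathcal M$, and its length determines whether the two adjacent types are equal.*
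3. *A complete E-run has length in $\mathcal E$.*

*Proof.* **Part 1.** If $v$ has type 3, then $x>y>|z|$. The last two coordinates of $Fv$ have sum $(-4x-y+z)/3<0$, so $Fv$ is not of type 3. For type 1, apply $\iota$.

**Part 2.** Let the run be $v_0,\dots,v_{\ell-1}$, so that $v_i=F_2^iv_0$ for $0\le i\le\ell$. The map
$$F_2(x,y,z)=\tfrac13(x+2y-2z,\ -2x-y-2z,\ -2x+2y+z)$$
is a rotation about $(1,0,-1)$ through the angle $\pi\alpha$, where $\cos\pi\alpha=-1/3$. Here $\alpha=0.60817\ldots$, and $\alpha$ is irrational because $-2/3$ is not an algebraic integer.

Consider the linear forms
$$d=x-z,\qquad g=x+2y+z,\qquad h=x-2y+z.$$
By (9), types 1, 2 and 3 correspond to $g<-d$, $|g|<d$ and $g>d$ respectively. By (7), $|h|<d$ on $X$. The form $d$ is invariant under $F_2$ and $\rho$. Since $h\circ\rho=h$ and $h\circ\tau_2=g$, we have
$$g\circ F_2^{-1}=h,\qquad g\circ F_2^{-2}=g\circ\rho.$$

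Put $g_i=g(F_2^iv_0)$ and $d_0=d(v_0)$. Using (8), we obtain
$$|g_i|<d_0\quad(-1\le i\le\ell-1),\qquad|g_{-2}|>d_0,\qquad|g_\ell|>d_0.$$
The signs of $g_{-2}$ and $g_\ell$ give the types of $v_{-1}$ and $v_\ell$.

Since $g$ vanishes on the axis of $F_2$, we can write $g_{j-2}=R\cos\pi(\xi+j\alpha)$ with $R$ real and $|\xi|<1/2$. Apply Lemma 6 with $k=\ell+2$ and
$$I=\{\eta\in(-\tfrac12,\tfrac12):|R|\cos\pi\eta>d_0\}.$$
The sign of $g_{-2}g_\ell$ is $(-1)^m$, so it is determined by $\ell$. To two decimals, the values $\{k\alpha\}$ for $k=1,\dots,12$ are
$$.61,\ .22,\ .82,\ .43,\ .04,\ .65,\ .26,\ .87,\ .47,\ .08,\ .69,\ .30.$$
As $k\ge3$, either $k\in\{3,5,8\}$ or $k\ge13$. Hence $\ell\in\mathcal M$.

**Part 3.** Let the run be $v_0,\dots,v_{\ell-1}$. After applying $\iota$ if necessary, assume that $v_0$ has type 3. Put $J=\iota F_3$, so that
$$J(x,y,z)=\tfrac13(2x+2y+z,\ 2x-y-2z,\ -x+2y-2z).$$
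This is a rotation through $2\pi\alpha'$, where $\cos2\pi\alpha'=-2/3$. The number $\alpha'=0.3661\ldots$ is irrational. By part 1, $J^iv_0=\iota^iv_i$ for $0\le i\le\ell$. This point has type 3 for $i<\ell$ and type 2 for $i=\ell$.

For the linear form $\varphi=y+z$, we have
$$\varphi\circ J^{-1}=x-y,\qquad\varphi\circ J^{-2}=y-z,\qquad\varphi\circ J^{-3}=\varphi\circ\iota\rho .$$
By (7), (8) and (9), the number $\varphi(J^iv_0)$ is positive for $-2\le i\le\ell-1$, and negative for $i=-3$ and $i=\ell$.

Write $\varphi(J^{j-3}v_0)=C+R\cos2\pi(\xi+j\alpha')$. Apply Lemma 6 with $k=\ell+3$, taking for $I$ the maximal interval around $\xi$ on which $C+R\cos2\pi\eta<0$. The values $\{k\alpha'\}$ for $k=1,\dots,13$ are
$$.37,\ .73,\ .10,\ .46,\ .83,\ .20,\ .56,\ .93,\ .30,\ .66,\ .03,\ .39,\ .76.$$
As $k\ge4$, either $k\in\{5,8,11\}$ or $k\ge14$. Hence $\ell\in\mathcal E$. ∎

### 4.3. Itineraries separate points

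**Lemma 8.** *Suppose that the itineraries of $v,v'\in X$ have the same types $s_0,\dots,s_{L-1}$ in positions $0,\dots,L-1$, where $L\ge2$. Then:*

1. *$4\cdot3^{L+1}$ divides $|v-v'|^2$.*
2. *If both M and E occur in these positions, then $|v-v'|^2<4N/15$.*

*Proof.* **Part 1.** All points of $X$ are congruent modulo 2, which gives the factor 4.

Put $G=F_{s_{L-2}}\cdots F_{s_0}$, and let $U$ be the $3\times3$ matrix of ones. Then $3F_s\equiv U\tau_s\pmod3$ and $U\tau_sU=U$. So $3^{L-1}G$ is an integer matrix that is nonzero modulo 3.

Since $-N\equiv1\pmod3$, the orthogonal complement of $v$ in $\mathbb Z_3^3$ is a unimodular hyperbolic plane. Thus $\mathbb Z_3^3$ has a basis $v,e,f$, with $e,f$ orthogonal to $v$, $e\cdot e=f\cdot f=0$ and $e\cdot f=1$. Choose a similar basis $Gv,e',f'$.

The isometry $G$ maps isotropic lines to isotropic lines. After relabelling, $Ge=\lambda e'$ and $Gf=\lambda^{-1}f'$ with $\operatorname{ord}_3\lambda\le0$. Since $G$ has exact denominator $3^{L-1}$, we get $\operatorname{ord}_3\lambda=1-L$.

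Write $v'=av+be+cf$. From $v'\equiv v\pmod3$ we get $a\equiv1\pmod 3$ and $3\mid c$. From $Gv'\equiv Gv\pmod3$ we get $3^L\mid b$. Comparing norms gives $N(1-a^2)=2bc$, so $3^{L+1}\mid1-a$. Finally, $|v-v'|^2=2N(1-a)$.

**Part 2.** After applying $\iota$ if necessary, $\{s_i,s_{i+1}\}=\{2,3\}$ for some $i$. The points $\tau v_i$ and $v_{i+1}$ have these two types and are exchanged by $\rho$. Let $u$ be the one of type 3, and let $u'$ be the corresponding point for $v'$. The same linear isometry takes $v$ to $u$ and $v'$ to $u'$.

Apply (7) and (9) to $u,u'$, and (9) to $\rho u,\rho u'$. Both $u$ and $u'$ then satisfy
$$x>y,\qquad y+z>0,\qquad x+y+4z<0.$$
This cone is spanned by $(1,1,-1)$, $(2,2,-1)$ and $(3,1,-1)$. The cosines of the angles between these generators are $5/\sqrt{27}$, $5/\sqrt{33}$ and $3/\sqrt{11}$, all greater than $13/15$. Bilinearity and the triangle inequality give $u\cdot u'>\frac{13}{15}|u||u'|=\frac{13}{15}N$. Hence $|u-u'|^2<4N/15$. ∎

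### 4.4. Counting

Let $c_L$ be the number of nonconstant words of length $L$ in the letters M and E whose complete M-runs and E-runs have lengths in $\mathcal M$ and $\mathcal E$ respectively. Put
$$m(t)=t+t^3+t^6+\frac{t^{11}}{1-t},\qquad e(t)=t^2+t^5+t^8+\frac{t^{11}}{1-t}.$$
The first and last runs are unrestricted, and the runs between them alternate. Hence
$$\sum_Lc_Lt^L=\frac{t^2}{(1-t)^2}\cdot\frac{2+m(t)+e(t)}{1-m(t)e(t)}.$$
Equivalently, $c_L=b_L+\sum_kq_kc_{L-k}$, where
$$\sum_kq_kt^k=m(t)e(t)=t^3+t^5+t^6+2t^8+t^9+2t^{11}+t^{12}+\cdots$$
and $b_L$ is the coefficient of $t^L$ in $t^2(1-t)^{-2}(2+m(t)+e(t))$. This gives:

| $L$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $b_L$ | 2 | 5 | 9 | 14 | 19 | 25 | 32 | 39 | 47 | 55 | 63 | 73 | 85 |
| $c_L$ | 2 | 5 | 9 | 16 | 24 | 36 | 55 | 77 | 112 | 162 | 223 | 321 | 455 |

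We claim that
$$c_L\le2.15\cdot1.5^L\quad\text{for all }L.\tag{10}$$
The table proves this for $L\le14$. The coefficients of $2+m(t)+e(t)$ are at most 2, so for $L\ge15$ we have $b_L\le L(L-1)<0.6\cdot1.5^L$. Also $m(2/3)e(2/3)<0.71$. Since $0.6+0.71\cdot2.15<2.15$, induction proves (10).

Now define $L$ by
$$15\cdot3^L\le N<15\cdot3^{L+1}.$$
Since $N>1.2\cdot10^7$, we have $L\ge12$. By Lemma 7(1) and (2), any word in M and E arises from at most two sequences of types, because the type of its first E determines all the others. Sort the points of $X$ by the letters in positions $0,\dots,L-1$ of their itineraries.

* **Nonconstant words.** Since $4N/15<4\cdot3^{L+1}$, Lemma 8 shows that the first $L$ types determine the point. There are at most $2c_L$ such points.
* **Constant words.** Any two points satisfy $|v-v'|^2\le4N<4\cdot3^{L+4}$. By Lemma 8(1), the first $L+3$ types determine the point. The two constant words have 16 extensions to length $L+3$, so there are at most 32 such points.

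Combining this with (6) and Corollary 5(1), we obtain
$$1.53\cdot1.617^L<0.469\,(15\cdot3^L)^{7/16}<|X|\le2c_L+32.\tag{11}$$
For $L=12,13,14$, the left side exceeds $488$, $790$, $1278$, while the right side equals $478$, $674$, $942$. For $L\ge15$, the right side is less than $4.4\cdot1.5^L$ by (10), while the left side is at least $1.53\cdot1.078^{15}\cdot1.5^L>4.7\cdot1.5^L$.

So (11) is false in every case, and (5) has a solution. ∎

## 5. Proof of Theorem 3

Let $A_1(m)$, $A_2(m)$, $A_3(m)$ count the ideals of norm $m$ in $\mathbb Z[i]$, $\mathbb Z[\sqrt{-2}]$, $\mathbb Z[e^{2\pi i/3}]$ respectively. The forms $u^2+v^2$, $u^2+2v^2$, $u^2-uv+v^2$ represent $m\ge1$ in $4A_1(m)$, $2A_2(m)$, $6A_3(m)$ ways.

We have $A_d(m)\le\prod(k+1)$, where the product is over the split primes $p$ with $p^k\,\|\,m$. The split primes below 17 in the three rings are $\{5,13\}$, $\{3,11\}$ and $\{7,13\}$. For $p=3,5,7,11,13$, the maximum of $(k+1)p^{-k/4}$ over $k\in\mathbb N$ is less than $1.755$, $1.342$, $1.230$, $1.099$, $1.054$ respectively. For $p\ge17$ it equals 1. Writing $m'$ for the odd part of $m$, we get
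$$\begin{gathered}A_1(m)\le1.42\,m'^{1/4},\qquad A_2(m)\le1.93\,m'^{1/4},\qquad A_3(m)\le1.3\,m'^{1/4},\\ A_2(m)\le1.1\,m'^{1/4}\quad\text{if }3\nmid m.\end{gathered}\tag{12}$$

### The eight tuples beginning with 4

For odd $N$, consider the integer solutions of
$$N=a^2+b^2+2c^2,\qquad a\text{ odd}.\tag{13}$$
Without the parity condition, the map $(a,b,c)\mapsto(a+b,a-b,2c)$ is a bijection onto the representations of $2N$ by three squares whose even coordinate is last. Half of these triples $(a,b,c)$ have $a$ odd. By (3), equation (13) has $r_3(2N)/6=2H(8N)$ solutions.

The residue of $N$ modulo 8 determines $b$ modulo 4 and $c$ modulo 2. Completing squares therefore shows that each tuple below represents $n$, provided that (13) has a solution outside the stated excluded set.

| Tuple | $N$ | $(a,b,c)$ up to signs | Excluded | Number excluded | $K$ |
|---|---|---|---|---|---|
| $(4,0,2,0,1,3)$ | $8n+9$ | $(2z+3,\,4x,\,2y)$ | $a=\pm1$ | $4A_2(N-1)$ | 5.5 |
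| $(4,4,2,0,1,3)$ | $8n+13$ | $(2z+3,\,4x+2,\,2y)$ | $a=\pm1$ | $4A_2(N-1)$ | 5.5 |
| $(4,0,2,6,2,0)$ | $4n+9$ | $(2y+3,\,2z,\,2x)$ | $a=\pm1$ | $4A_2(N-1)$ | 5.5 |
| $(4,0,2,0,1,5)$ | $8n+25$ | $(2z+5,\,4x,\,2y)$ | $a=\pm1,\pm3$ | $4A_2(N-1)+4A_2(N-9)$ | 7.3 |
| $(4,8,2,0,1,1)$ | $8n+17$ | $(2z+1,\,4x+4,\,2y)$ | $b=0$ | $2A_2(N)$ | 3.9 |
| $(4,8,2,0,1,3)$ | $8n+25$ | $(2z+3,\,4x+4,\,2y)$ | $a=\pm1$ or $b=0$ | $\le4A_2(N-1)+2A_2(N)$ | 6.8 |
| $(4,12,2,0,1,1)$ | $8n+37$ | $(2z+1,\,4x+6,\,2y)$ | $b=\pm2$ | $4A_2(N-4)$ | 7.72 |
| $(4,0,2,6,1,1)$ | $8n+19$ | $(2z+1,\,4x,\,2y+3)$ | $c=\pm1$ | $4A_1(N-2)$ | 5.7 |

By (12), the number of excluded solutions is at most $KN^{1/4}$. In the two rows with two terms, we use that the two arguments of $A_2$ are not both divisible by 3.

For $N>8\cdot10^5$, Corollary 5(2) gives $2H(8N)>7.8\,N^{1/4}$, so some solution is not excluded. This handles all $n>10^5$ in every row except the third, and Sun's computation handles $n\le10^5$. The third row for even $n$ is the first row for $n/2$, and for odd $n$ it is the second row for $(n-1)/2$. So all eight tuples are universal.

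### The two tuples beginning with 6

Take $N=8n+9$ for $(6,0,2,0,1,3)$, and $N=8n+15$ for $(6,6,2,0,1,3)$. Consider the integer solutions of
$$N=a^2+2q,\qquad q=u^2-uv+v^2.\tag{14}$$
Here $a$ is odd. It suffices to find a solution with $|a|=2z+3\ge3$. Indeed, the forms $u^2-uv+v^2$ and $y^2+3x^2$ represent the same integers, so there are $x,y\in\mathbb N$ as follows.

* If $N=8n+9$, then $4\mid q$, so $u,v$ are even and $q=4(y^2+3x^2)$. Hence $n=3x^2+y^2+z(z+3)/2$.
* If $N=8n+15$, then $q\equiv3\pmod4$, so $q=(2y)^2+3(2x+1)^2$. Hence $n=3x(x+1)+y^2+z(z+3)/2$.

The map
$$(a,u,v)\mapsto(a+2u-v,\ a-u+2v,\ a-u-v)$$
is a bijection from the solutions of (14) onto the representations of $3N$ by three squares whose coordinates are congruent modulo 3. In any representation of $3N$, either all or none of the coordinates are divisible by 3. Changing signs shows that (14) has at least $r_3(3N)/4$ solutions. Exactly $12A_3((N-1)/2)$ of them have $a=\pm1$.

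Let $n>10^5$, and use (3), (12) and Corollary 5(2). If $N=8n+9$, then
$$\tfrac14r_3(3N)=6H(3N)>10.2\,N^{1/4},\qquad 12A_3\big(\tfrac{N-1}2\big)\le15.6\,(N/8)^{1/4}<9.3\,N^{1/4}.$$
If $N=8n+15$, then
$$\tfrac14r_3(3N)=3H(12N)>13.8\,N^{1/4},\qquad 12A_3\big(\tfrac{N-1}2\big)\le15.6\,(N/2)^{1/4}<13.2\,N^{1/4}.$$
In both cases there is a solution with $|a|\ge3$. Sun's computation covers $n\le10^5$. ∎
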